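\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage{indentfirst}
\usepackage{enumitem}
\setlist[itemize]{itemsep=0pt, topsep=0pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{construction}{\bf Construction}
\numberwithin{equation}{section}

\newcommand{\spn}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{\bf\Large Short proofs of the Erd\H{o}s-Ko-Rado and Hilton-Milner type theorems for $k$-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

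\begin{document}
\maketitle

\begin{abstract}
Consider a family of partitions of an $n$-set into $k$ blocks, any two of which have at least $t$ common blocks. Wen and Lv proved that, for $k\geq t+2$ and $n\geq L(k,t):=t+1+(k-t+1)\log_2\big((t+1)(k-t+1)\big)$, the largest such families are obtained by fixing $t$ singletons. For $n\geq2L(k,t)$ they also found the largest non-trivial families and proved a stability theorem. We give short, self-contained proofs of all three theorems, with the same ranges of parameters and the same extremal families. The first theorem comes from maximizing one weight function. The other two come from applying the same maximization to the members that contain no set of $t+1$ blocks of large degree, which replaces the case analysis of minimum $t$-covers.
\end{abstract}

\section{Introduction}

Throughout, $n$, $k$ and $t$ are positive integers and $[n]=\{1,\ldots,n\}$. The complement of $A\subseteq[n]$ is $\overline{A}$, and $\cup X$ is the union of the members of a collection $X$ of sets. A family of sets is \emph{$t$-intersecting} if any two of its members have at least $t$ common elements. It is \emph{trivial} if some $t$ elements belong to all of its members.

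Erd\H{o}s, Ko and Rado \cite{EKR} showed that the largest $t$-intersecting families of $k$-subsets of $[n]$ are trivial once $n$ is large, and the exact threshold was found by Frankl \cite{F76} and Wilson \cite{W}. The largest non-trivial families were described by Hilton and Milner \cite{HM} for $t=1$, by Frankl \cite{F78} for all $t$ and large $n$, and by Ahlswede and Khachatrian \cite{AK} in general.

We are concerned with the same questions for partitions. By a \emph{block} we mean a non-empty subset of $[n]$. An \emph{$s$-partition} is a set of $s$ pairwise disjoint blocks, which need not cover $[n]$. The $k$-partitions that do cover $[n]$ form the family $\spn{[n]}{k}$, whose size is the Stirling number $\spn{n}{k}$. The elements of a partition are its blocks, so the terms above apply to subfamilies of $\spn{[n]}{k}$. We write $[[s]]=\{\{1\},\ldots,\{s\}\}$, and $\cF\cong\cG$ means that a permutation of $[n]$ carries $\cF$ to $\cG$.

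\begin{construction}
For a set $X$ of blocks, let
$$\cS(X):=\left\{F\in\spn{[n]}{k}:X\subseteq F\right\}.$$
\end{construction}

P.~L.~Erd\H{o}s and Sz\'ekely \cite{ES} proved that $\cS([[t]])$ is a largest $t$-intersecting family when $n$ is large in terms of $k$. Kupavskii \cite{K} showed that $n\geq\max\{2k\log_2n,48\}$ is enough. Wen and Lv \cite{WL} then reached the bound
$$L(k,t):=t+1+(k-t+1)\log_2\big((t+1)(k-t+1)\big).$$

\begin{theorem}[\cite{WL}]\label{thm1}
Suppose $k\geq t+2$ and $n\geq L(k,t)$. Every $t$-intersecting family $\cF\subseteq\spn{[n]}{k}$ satisfies
$$|\cF|\leq\spn{n-t}{k-t},$$
with equality only if $\cF\cong\cS([[t]])$.
\end{theorem}

Their results on non-trivial families involve two further constructions.

\begin{construction}
For a $(t+2)$-partition $Z$, let
$$\cA(Z):=\left\{F\in\spn{[n]}{k}:|F\cap Z|\geq t+1\right\},$$
and put $\cA(n,k,t):=\cA([[t+2]])$.
\end{construction}

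\begin{construction}
For a partition $M$ and a $t$-subset $X$ of $M$, let $\cU(X,M)$ be the union of the families $\cS(X\cup\{C\})$ over $C\in M\setminus X$. When $|M|=k$, let
$$\cH(X,M):=\cU(X,M)\cup\big\{(M\setminus\{B\})\cup\{B\cup\overline{\cup M}\}:B\in X\big\}.$$
Put $\cH(n,k,t):=\cH([[t]],[[k]])$ and $\cH_1(n,k,t):=\cH([[t]],[[k-1]]\cup\{\{k,k+1\}\})$.
\end{construction}

Both $\cA(Z)$ and $\cH(X,M)$ are $t$-intersecting when $k\geq t+2$.

\begin{theorem}[\cite{WL}]\label{thm2}
Suppose $k\geq t+3$ and $n\geq2L(k,t)$. Every non-trivial $t$-intersecting family $\cF\subseteq\spn{[n]}{k}$ satisfies
$$|\cF|\leq\max\{|\cA(n,k,t)|,|\cH(n,k,t)|\}.$$
In the case of equality, the following hold.
\begin{itemize}
\item[\rm(i)] If $k\geq2t+3$, then $\cF\cong\cH(n,k,t)$.
\item[\rm(ii)] If $k\leq2t+2$, then $\cF\cong\cA(n,k,t)$, or else $(k,t)=(4,1)$ and $\cF\cong\cH(n,4,1)$.
\end{itemize}
\end{theorem}

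\begin{theorem}[\cite{WL}]\label{thm3}
Suppose $k\geq t+3$ and $n\geq2L(k,t)$. Let $\cF\subseteq\spn{[n]}{k}$ be a non-trivial $t$-intersecting family which is maximal under inclusion.
\begin{itemize}
\item[\rm(i)] If $k\geq2t+3$ and $|\cF|\geq|\cH(n,k,t)|-\spn{n-t-1}{k-t-1}+\spn{n-t-2}{k-t-1}$, then $\cF\cong\cH(n,k,t)$ or $\cF\cong\cH_1(n,k,t)$.
\item[\rm(ii)] If $k\leq2t+2$ and $|\cF|>|\cH(n,k,t)|$, then $\cF=\cA(Z)$ for a $(t+2)$-partition $Z$.
\end{itemize}
\end{theorem}

The purpose of this paper is to give simpler proofs of these theorems. A \emph{$t$-cover} of a family is a set of blocks having at least $t$ blocks in common with every member. The proofs in \cite{WL} follow the method of Cao, Lv and Wang \cite{CLW}, and are organized by the minimum size of a $t$-cover. For Theorem \ref{thm1}, a chain of partitions is built, and its last term is controlled by a bound of Rennie and Dobson on Stirling numbers. For Theorems \ref{thm2} and \ref{thm3}, separate arguments treat the families with no $t$-cover of size $t+1$, with exactly one, and with two that share fewer than $t$ blocks. The remaining families are sorted by the intersection and the union of these covers. Ten numerical lemmas support the analysis.

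Wen and Lv later extended this method to cross $t$-intersecting families \cite{WLcross}, obtaining Theorem \ref{thm1} again as a special case. Another route to the bound $\spn{n-t}{k-t}$ is the peeling procedure of Kupavskii and Zakharov \cite{KZ}, used in \cite{K} and sharpened in \cite[Theorem 1.3]{WLunified}. It needs the maximum degree to drop by a factor $2ek$ with each added block, where we need $(t+1)(k-t+1)$. This is a weaker requirement for many pairs $(k,t)$ and a stronger one for small $t$. We make no attempt here to enlarge the range of $n$.

Our proofs also use $t$-covers, but never minimum ones. There are two changes. First, we obtain a $t$-cover from a single maximization, which can be run on any subfamily (Lemma \ref{lemkey}). Theorem \ref{thm1} follows at once. Second, in place of all $t$-covers with $t+1$ blocks, we look at the sets of $t+1$ blocks that lie in many members. These are automatically $t$-covers and automatically $t$-intersecting. Lemma \ref{lemkey}, applied to the members containing none of them, shows that an extremal non-trivial family has at least $k-t$ of them, and this already determines its structure.

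Several ingredients are known, and we reprove them so that no outside result is needed. The pigeonhole step in Lemma \ref{lemstep} goes back to Erd\H{o}s and Lov\'asz \cite{EL}, and versions for general $t$ appear in \cite{CLW,WL,WLunified}. The maximization is the usual way to find a spread link \cite{ALWZ,KZ}, and the fact that the core of such a link is a $t$-cover underlies the peeling argument in \cite{K}. The use of sets of large degree is in the spirit of Frankl's kernel method \cite{F78}. Lemma \ref{lemstructure} adapts to these sets the description of minimum $t$-covers in \cite{CLW,WL}.

Section \ref{sec2} contains the entire proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec3}, apart from three lemmas on the sizes of the constructions, which are left to Section \ref{sec4}.

\section{Erd\H{o}s-Ko-Rado theorem}\label{sec2}

From now on we write $d=k-t\geq2$ and $q=(t+1)(d+1)$, so that $L(k,t)=t+1+(d+1)\log_2q$. Put
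$$a_j:=\spn{n-t-j}{d-j}\quad(0\leq j\leq d-1),\qquad a_d:=1.$$
Recall that
\begin{equation}\label{eqrec}
\spn{m}{r}=\spn{m-1}{r-1}+r\spn{m-1}{r}\geq r\spn{m-1}{r}.
\end{equation}
Let $X$ be a set of $t+j$ blocks, where $0\leq j\leq d$. If $X$ is not a partition, then $\cS(X)$ is empty. If it is a partition and $j<d$, then $|\cS(X)|=\spn{n-|\cup X|}{d-j}$. Hence
\begin{align}
|\cS(X)|&\leq a_j&&\text{in all cases},\label{eqstar}\\
|\cS(X)|&\leq\spn{n-t-j-1}{d-j}\leq\frac{a_j}{2}&&\text{if $j\leq d-2$ and $X$ has a non-singleton block}.\label{eqhalf}
\end{align}

The lower bounds on $n$ are used through the next lemma. Inequality (\ref{eqsplit}) in its proof is due to Kupavskii \cite{K}, and the case $j=i+1$ is also in \cite[Lemma 2.3]{WLcross}.

\begin{lemma}\label{lemratio}
Let $c\in\{1,2\}$ and $n\geq cL(k,t)$. Then $a_i>q^{c(j-i)}a_j$ whenever $0\leq i\leq d-2$ and $i<j\leq d$.
\end{lemma}

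\begin{proof}
Let $m\geq r\geq1$. Choose $P\in\spn{[m]}{r}$, a block $B\in P$ and a possibly empty set $C\subsetneq B$, and replace $B$ by the two blocks $B\setminus C$ and $C\cup\{m+1\}$. By convexity, each $P$ allows $\sum_{B\in P}(2^{|B|}-1)\geq r(2^{m/r}-1)$ choices. Each member of $\spn{[m+1]}{r+1}$ arises exactly $r$ times, since $B\setminus C$ can be any of its blocks avoiding $m+1$. Thus
\begin{equation}\label{eqsplit}
\spn{m+1}{r+1}\geq\big(2^{m/r}-1\big)\spn{m}{r}.
\end{equation}

Put $Q=q^c$, $m=n-t-i-1$ and $r=d-i-1$. Then $m\geq(d+1)\log_2Q-i\geq(r+2)\log_2Q$. As $Q>\max\{e,r\}$, we get
$$a_i/a_{i+1}\geq Q^{1+2/r}-1>Q(1+2/r)-1>Q.$$
Multiplying these inequalities proves the lemma for $j<d$. For $j=d$ we have $a_d=a_{d-1}$, and the missing factor $Q$ comes from the step with $r=1$, where $a_{d-2}/a_{d-1}\geq Q^3-1>Q^2$.
\end{proof}

For $\cG\subseteq\spn{[n]}{k}$ and a set $X$ of blocks, write $\cG_X:=\cG\cap\cS(X)$.

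\begin{lemma}\label{lemstep}
Let $Y$ be a $t$-cover of a non-empty family $\cG\subseteq\spn{[n]}{k}$, with $|Y|\leq k$. If $X$ is a set of blocks with $|X\cap Y|<t$, then $|\cG_X|\leq(d+1)|\cG_{X\cup\{B\}}|$ for some $B\in Y\setminus X$.
\end{lemma}

\begin{proof}
Fix $|Y|-t+1\leq d+1$ blocks of $Y\setminus X$. A member of $\cG_X$ misses at most $|Y|-t$ blocks of $Y$, so it contains one of the fixed blocks. Let $B$ be the one that occurs most often.
\end{proof}

\begin{lemma}\label{lemkey}
Let $\cF\subseteq\spn{[n]}{k}$ be $t$-intersecting and let $\emptyset\neq\cG\subseteq\cF$. Then for some $0\leq j\leq d$ there is a $t$-cover $X$ of $\cF$ with $t+j$ blocks such that
$$|\cG|\leq\binom{t+j}{j}(d+1)^j|\cG_X|\leq q^j|\cG_X|.$$
\end{lemma}

\begin{proof}
Among all sets of blocks that maximize
$$w(X):=(d+1)^{|X|}|\cG_X|,$$
let $X$ be a largest one. Since $w(X)\geq w(\emptyset)>0$, we have $|X|\leq k$. If $|X\cap Y|<t$ for some $Y\in\cF$, then Lemma \ref{lemstep} gives $B\notin X$ with $w(X\cup\{B\})\geq w(X)$, against the choice of $X$. So $X$ is a $t$-cover of $\cF$, say with $t+j$ blocks.

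Every member of $\cG$ contains a $t$-subset $T$ of $X$, and $w(T)\leq w(X)$ says that $|\cG_T|\leq(d+1)^j|\cG_X|$. Summing over $T$ gives the first inequality. The second holds because $\binom{t+j}{j}=\prod_{i=1}^j(1+t/i)\leq(t+1)^j$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}\; We may assume $\cF\neq\emptyset$. Apply Lemma \ref{lemkey} with $\cG=\cF$. If $j\geq1$, then $|\cF|\leq q^ja_j<a_0$ by (\ref{eqstar}) and Lemma \ref{lemratio}. If $j=0$, then $\cF\subseteq\cS(X)$ with $|X|=t$. In this case (\ref{eqstar}) and (\ref{eqhalf}) give $|\cF|\leq a_0$, with equality only if $\cF=\cS(X)$ and $X$ consists of singletons.\hfill$\square$

\section{Non-trivial $t$-intersecting families}\label{sec3}

In this section $d\geq3$, $n\geq2L(k,t)$, and $\cF\subseteq\spn{[n]}{k}$ is a non-trivial $t$-intersecting family. Since $2(j-1)\geq j$ for $j\geq2$, Lemma \ref{lemratio} gives
\begin{equation}\label{eqa1}
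a_1>q^ja_j\qquad(2\leq j\leq d).
\end{equation}
Call a set $T$ of $t+1$ blocks \emph{heavy} if
$$|\cF_T|>(d+1)a_2,$$
and let $h$ be the number of heavy sets. A heavy set lies in a member of $\cF$, so it is a partition.

\begin{lemma}\label{lemheavy}
The following hold.
\begin{itemize}
\item[\rm(i)] Every heavy set is a $t$-cover of $\cF$, and any two heavy sets share at least $t$ blocks.
\item[\rm(ii)] $|\cF|<\left(h+\frac34\right)a_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i)\; By Lemma \ref{lemstep} and (\ref{eqstar}), a heavy set shares at least $t$ blocks with every $t$-cover $Y$ of $\cF$ with $|Y|\leq k$. Take for $Y$ first a member of $\cF$, and then a heavy set.

(ii)\; At most $ha_1$ members of $\cF$ contain a heavy set. Let $\cG$ consist of the other members. We may assume $\cG\neq\emptyset$, and take $X$ and $j$ from Lemma \ref{lemkey}. Since $\cF$ is non-trivial, $j\neq0$. If $j=1$, then $X$ is not heavy, because $\cG_X\neq\emptyset$. Hence
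$$|\cG|\leq q(d+1)a_2\leq\tfrac12q^2a_2<\tfrac12a_1.$$
If $j\geq2$, then the factor $1+t/2$ of $\binom{t+j}{j}$ is at most $\frac34(t+1)$, and so $|\cG|\leq\frac34q^ja_j<\frac34a_1$.
\end{proof}

\begin{lemma}\label{lemstructure}
If $h\geq2$, then one of the following holds.
\begin{itemize}
\item[\rm(i)] $\cF\subseteq\cA(Z)$ for some $(t+2)$-partition $Z$.
\item[\rm(ii)] There are a $(t+h)$-partition $M$ and a $t$-subset $X$ of $M$ such that the heavy sets are the sets $X\cup\{C\}$ with $C\in M\setminus X$, and each $F\in\cF\setminus\cF_X$ satisfies $F\cap M=M\setminus\{B\}$ for some $B\in X$. Moreover $h\leq d$, and $\cF\subseteq\cH(X,M)$ if $h=d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be the intersection of two distinct heavy sets, so that $|X|=t$. Let $M$ be the union of all heavy sets containing $X$, so that $|M|\geq t+2$. Suppose that $Y$ is a member of $\cF$ or a heavy set, and that $X\nsubseteq Y$. By Lemma \ref{lemheavy} (i), $Y$ has $t$ blocks in $X\cup\{C\}$ for each $C\in M\setminus X$. These must be $C$ and $t-1$ blocks of $X$. Therefore
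\begin{equation}\label{eqmiss}
Y\cap M=M\setminus\{B\}\quad\text{for some }B\in X.
\end{equation}
As $\cF$ is non-trivial, we can fix $F_0\in\cF\setminus\cF_X$, say with $F_0\cap M=M\setminus\{B_0\}$. The blocks of $M\setminus X$ lie in $F_0$, and each forms a partition together with $X$. Thus $M$ is a partition. Also $|M|\leq k$, since $F_0$ needs a block outside $M$ to cover $B_0$.

Suppose that some heavy set $T$ does not contain $X$. Then (\ref{eqmiss}) forces $|M|=t+2$ and $T=M\setminus\{B\}$ with $B\in X$. Each member of $\cF_X$ contains $B$ and $t$ blocks of $T$, and every other member of $\cF$ satisfies (\ref{eqmiss}). Hence $\cF\subseteq\cA(M)$.

Otherwise $|M|=t+h$, and only the last assertion of (ii) remains. Let $h=d$. By (\ref{eqmiss}), each member of $\cF\setminus\cF_X$ has the form $(M\setminus\{B\})\cup\{B\cup\overline{\cup M}\}$ with $B\in X$. In particular, the only block of $F_0\setminus M$ properly contains $B_0$, so it lies in no member of $\cF_X$. To share $t$ blocks with $F_0$, a member of $\cF_X$ must then contain a block of $M\setminus X$. Hence $\cF\subseteq\cH(X,M)$.
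\end{proof}

For $1\leq s\leq d$, put $g_s:=|\cU([[t]],[[t+s]])|$. Then $|\cH(n,k,t)|=g_d+t$.\vspace{1em}

\noindent{\bf Proof of Theorem \ref{thm2}.}\; Suppose $|\cF|\geq\max\{|\cA(n,k,t)|,|\cH(n,k,t)|\}$. Lemmas \ref{lemheavy} (ii) and \ref{lemsizes} (i) give
$$\left(h+\tfrac34\right)a_1>|\cF|>g_d>\left(d-\tfrac18\right)a_1,$$
so $h\geq d$. By Lemma \ref{lemstructure}, $\cF$ is contained in some $\cA(Z)$ or some $\cH(X,M)$. By Lemma \ref{lemsizes} (ii) and (iii), the size of $\cF$ forces $\cF\cong\cA(n,k,t)$ or $\cF\cong\cH(n,k,t)$. This proves the bound, and Lemma \ref{lemcompare} gives (i) and (ii).\hfill$\square$\vspace{1em}

\noindent{\bf Proof of Theorem \ref{thm3}.}\; (ii)\; As above, $h\geq d$. By Lemma \ref{lemsizes} (ii), $\cF$ is too large to lie in any $\cH(X,M)$. So it lies in some $\cA(Z)$, and equals it by maximality.

(i)\; Here $d\geq t+3\geq4$. Put $b=\spn{n-t-2}{d-1}$. By Lemma \ref{lemthreshold}, we have $4da_2<b<a_1/3$ and
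\begin{equation}\label{eqlarge}
|\cF|>g_{d-1}+\tfrac34b+t>(t+2)a_1.
\end{equation}
Lemmas \ref{lemheavy} (ii) and \ref{lemsizes} (i) now give $h\geq d-1$. Since $|\cA(Z)|\leq(t+2)a_1$ for all $Z$, we are in case (ii) of Lemma \ref{lemstructure}.

Assume $h=d-1$. Each member of $\cF\setminus\cF_X$ contains one of the $t$ sets $M\setminus\{B\}$ with $B\in X$. These sets have $k-2\geq t+2$ blocks, so there are at most $ta_2$ such members. Fix one of them, $F_0$. Each member of $\cF_X\setminus\cU(X,M)$ contains one of the two blocks $D\in F_0\setminus M$, and $X\cup\{D\}$ is not heavy. Hence, by Lemma \ref{lemsizes} (ii),
$$|\cF|\leq g_{d-1}+ta_2+2(d+1)a_2<g_{d-1}+3da_2,$$
which contradicts (\ref{eqlarge}).

So $h=d$, and $\cF=\cH(X,M)$ by maximality. If two heavy sets each had a non-singleton block, then (\ref{eqhalf}) would give
$$|\cF|\leq(d-2)a_1+2b+t<\left(d-\tfrac43\right)a_1+t<g_{d-1}+t,$$
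against (\ref{eqlarge}). Thus $M\setminus\{C\}$ consists of singletons for some $C\in M\setminus X$. If $|C|\geq3$, then $|\cS(X\cup\{C\})|\leq b/3$ by (\ref{eqrec}), so $|\cF|\leq g_{d-1}+b/3+t$, again against (\ref{eqlarge}). Hence $|C|=1$ and $\cF\cong\cH(n,k,t)$, or $|C|=2$ and $\cF\cong\cH_1(n,k,t)$.\hfill$\square$

\section{Some inequalities}\label{sec4}

We keep the assumptions $d\geq3$ and $n\geq2L(k,t)$. A set of $t+1$ singletons lies in exactly $a_1$ members of $\spn{[n]}{k}$, and a set of $t+2$ singletons lies in exactly $a_2$. By (\ref{eqa1}), $a_1>(t+1)^2(d+1)^2a_2$.

\begin{lemma}\label{lemsizes}
Let $1\leq s\leq d$. The following hold.
\begin{itemize}
\item[\rm(i)] $g_s\geq sa_1-\binom s2a_2>\left(s-\frac18\right)a_1$.
\item[\rm(ii)] If $M$ is a $(t+s)$-partition and $X$ is a $t$-subset of $M$, then $|\cU(X,M)|\leq g_s$. If $s=d$, then also $|\cH(X,M)|\leq|\cH(n,k,t)|$. Both inequalities are strict unless $M$ consists of singletons.
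\item[\rm(iii)] If $Z$ is a $(t+2)$-partition, then $|\cA(Z)|\leq|\cA(n,k,t)|=(t+2)a_1-(t+1)a_2$. The inequality is strict unless $Z$ consists of singletons.
\end{itemize}
\end{lemma}

\begin{proof}
(i)\; The number $g_s$ is the size of a union of $s$ families of size $a_1$, any two of which share $a_2$ members. Moreover $a_1>4d^2a_2>8\binom s2a_2$.

(ii)\; If $M$ consists of singletons, then equality holds by symmetry. Otherwise (\ref{eqhalf}) and (i) give $|\cU(X,M)|\leq(s-\frac12)a_1<g_s$. For $s=d$, note that $|\cH(X,M)|\leq|\cU(X,M)|+t$.

(iii)\; The family $\cA(Z)$ is the union of the $t+2$ families $\cS(Z\setminus\{B\})$ with $B\in Z$, any two of which meet in $\cS(Z)$. This gives the stated size when $Z$ consists of singletons. Otherwise (\ref{eqhalf}) gives $|\cA(Z)|\leq(t+2)a_1-a_1/2$, and $a_1/2>(t+1)a_2$.
\end{proof}

\begin{lemma}\label{lemcompare}
If $k\geq2t+3$, then $|\cH(n,k,t)|>|\cA(n,k,t)|$. If $k\leq2t+2$, then $|\cH(n,k,t)|\leq|\cA(n,k,t)|$, with equality only if $(k,t)=(4,1)$.
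\end{lemma}

\begin{proof}
If $d\geq t+3$, then $g_d>(t+2)a_1$ by Lemma \ref{lemsizes} (i), which proves the first assertion.

Let $d\leq t+2$. The difference $g_s-g_{s-1}$ counts the partitions that contain $[[t]]$ and $\{t+s\}$ but none of $\{t+1\},\ldots,\{t+s-1\}$. So for $3\leq s\leq d$,
$$g_s-g_{s-1}\leq g_3-g_2=a_1-2a_2+|\cS([[t+3]])|\leq a_1-a_2-1.$$
For $d=3$, the last step holds because $a_2=1$ and $\cS([[t+3]])=\emptyset$. For $d\geq4$ it is strict, because $a_2>q^2a_3>a_3+1$ by Lemma \ref{lemratio}. Since $g_2=2a_1-a_2$ and $d-2\leq t$, we obtain
$$g_d+t\leq2a_1-a_2+(d-2)(a_1-a_2-1)+t\leq(t+2)a_1-(t+1)a_2.$$
Equality throughout requires $d=3$ and $d-2=t$, that is, $(k,t)=(4,1)$.
\end{proof}

\begin{lemma}\label{lemthreshold}
Let $k\geq2t+3$ and $b=\spn{n-t-2}{d-1}$. Then $(t+1)^2da_2<b<a_1/3$, and
$$|\cH(n,k,t)|-a_1+b>g_{d-1}+\tfrac34b+t>(t+2)a_1.$$
\end{lemma}

\begin{proof}
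By (\ref{eqrec}), $(d-1)b=a_1-a_2>(q^2-1)a_2$. As $d\geq4$, this gives both bounds on $b$. Next,
$$g_d-g_{d-1}\geq a_1-(d-1)a_2>a_1-b/4,$$
which is the first displayed inequality of the lemma. For the second, Lemma \ref{lemsizes} (i) gives $g_{d-1}\geq g_{t+2}\geq(t+2)a_1-\binom{t+2}{2}a_2$, and $\binom{t+2}{2}a_2\leq\frac34(t+1)^2a_2<\frac34b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and L. H. Khachatrian, The complete nontrivial-intersection theorem for systems of finite sets, J. Combin. Theory Ser. A 76 (1996) 121--138.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, Ann. of Math. (2) 194 (2021) 795--815.

\bibitem{CLW} M. Cao, B. Lv and K. Wang, The structure of large non-trivial $t$-intersecting families of finite sets, European J. Combin. 97 (2021) 103373.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961) 313--320.

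\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 609--627.

\bibitem{ES} P. L. Erd\H{o}s and L. A. Sz\'ekely, Erd\H{o}s-Ko-Rado theorems of higher order, in: Numbers, Information and Complexity, Kluwer, 2000, 117--124.

\bibitem{F76} P. Frankl, The Erd\H{o}s-Ko-Rado theorem is true for $n=ckt$, in: Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 365--375.

\bibitem{F78} P. Frankl, On intersecting families of finite sets, J. Combin. Theory Ser. A 24 (1978) 146--161.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 18 (1967) 369--384.

\bibitem{K} A. Kupavskii, Erd\H{o}s--Ko--Rado type results for partitions via spread approximations, arXiv:2309.00097.

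\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024) 109653.

\bibitem{WL} J. Wen and B. Lv, Erd\H{o}s-Ko-Rado theorem and Hilton-Milner type theorem for $k$-partitions, arXiv:2510.20251.

\bibitem{WLcross} J. Wen and B. Lv, On $r$-cross $t$-intersecting families of partitions, arXiv:2602.19464.

\bibitem{WLunified} J. Wen and B. Lv, A unified approach to cross-intersection problems with applications to Hilton--Milner type theorems and stability, arXiv:2607.03315.

\bibitem{W} R. M. Wilson, The exact bound in the Erd\H{o}s-Ko-Rado theorem, Combinatorica 4 (1984) 247--257.

\end{thebibliography}
\end{document}
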